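\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Infinite entropy for generic maps]{A short proof that generic maps have ergodic measures with infinite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Catsigeras and Troubetzkoy that generic continuous maps of a compact manifold, and generic homeomorphisms in dimension at least two, have ergodic measures with infinite entropy, and that such measures accumulate on a measure with zero entropy. The basic measure is an isomorphic copy of a Bernoulli shift times a finite cycle, so neither its entropy nor its correlations have to be computed.
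\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact topological manifold of dimension $m\ge1$, possibly disconnected and possibly with boundary, and $\dist$ is a metric defining its topology. We write $C^0(M)$ for the set of continuous self-maps of $M$ and $\Hom(M)$ for the set of homeomorphisms. Both carry the topology of the distance
$$\|f-g\|:=\max_{x\in M}\dist(f(x),g(x)),$$
in which they are separable and completely metrizable. A property is \emph{generic} in one of these spaces if it holds on a dense $G_\delta$ subset.

Our aim is a short proof of the following theorem of Catsigeras and Troubetzkoy \cite{CT}, who had treated the interval in \cite{CT1}.

\begin{maintheorem}\label{T1}
For generic $f\in C^0(M)$ there are an integer $p\ge1$ and a Borel probability measure $\nu$, invariant and mixing for $f^p$, such that
\begin{equation}\label{average}
\mu:=\frac1p\sum_{j=0}^{p-1}(f^j)_*\nu
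\end{equation}
is ergodic for $f$ and $h_\mu(f)=+\infty$.
\end{maintheorem}

\noindent{\bf Remark.} The arXiv text of \cite{CT}, to which we refer, words the mixing clause as ``$\mu$ is mixing for the map $f^p$''. The measure constructed there is the average \eqref{average} of a mixing measure, and the clause has to be read in this way. Indeed, an $f$-invariant measure that is mixing for $f^p$ is mixing for $f$, and there are open sets of maps with no mixing measure at all. In any open set of maps that have fixed points we do obtain $p=1$. Both facts are proved in Remark \ref{period}.

\medskip

Yano \cite{Y} showed that the topological entropy is generically infinite. The variational principle then gives ergodic measures of arbitrarily large entropy, but it does not give one of infinite entropy. Nor can one simply pass to a limit, as the second theorem of \cite{CT} illustrates.

\begin{maintheorem}\label{T2}
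For generic $f\in C^0(M)$, some invariant probability measure of zero entropy is the weak$^*$ limit of a sequence of ergodic measures of infinite entropy.
\end{maintheorem}

Homeomorphisms in dimension one have zero entropy. In all other dimensions both results hold for homeomorphisms, again by \cite{CT}.

\begin{maintheorem}\label{T3}
If $m\ge2$, the conclusion of Theorem \ref{T1} holds for generic $f\in\Hom(M)$.
\end{maintheorem}

\begin{maintheorem}\label{T4}
If $m\ge2$, the conclusion of Theorem \ref{T2} holds for generic $f\in\Hom(M)$.
\end{maintheorem}

We prove the four theorems together, in all dimensions. From now on $\X$ denotes either $C^0(M)$ with $m\ge1$, or $\Hom(M)$ with $m\ge2$.

The proof uses finite directed graphs whose vertices are boxes in $M$ and whose closed paths are all followed by periodic orbits. A \emph{cascade} is a sequence of finer and finer such graphs, in which every path of one generation lifts to the next with any prescribed colouring by $0$ and $1$ (Definition \ref{cascade}). There are two steps.

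\begin{description}
\item[Lemma \ref{embedding}] \emph{If $f$ has a cascade, then every nonatomic invertible ergodic system that can be coded by the paths of one generation is isomorphic to an invariant measure of $f$.}
\item[Lemma \ref{generic}] \emph{A generic $f\in\X$ has a cascade.}
\end{description}

Thus we get more than was asked. For generic $f$ there is a $p$ such that \emph{every} nonatomic invertible ergodic system having the cycle of length $p$ as a factor is isomorphic to an invariant measure of $f$. The theorems follow by choosing suitable systems.

The idea of using generations of shrinking boxes comes from \cite{CT1,CT}. In \cite{CT} all generations are given by a model map with exactly prescribed combinatorics, and invariance, mixing and entropy are checked by counting paths. Here each generation is chosen in turn by the pigeonhole principle (Lemma \ref{next}), and nothing is counted. No statement of \cite{CT1,CT} is used.

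Two other ingredients have well-known ancestors. Lemma \ref{perturbation} creates topological horseshoes by a small perturbation, as in \cite{Y} and in the proofs that shadowing and periodic shadowing are generic \cite{PP,K,KMOP}. Its crossing conditions are covering relations in the sense of \cite{ZG}. The construction of an embedding by successive corrections of a coding is the usual scheme for Krieger-type theorems; see \cite{QS,CM}. In particular, Chandgotia and Meyerovitch \cite{CM} realize every aperiodic system in a homeomorphism that is generic among those preserving a fixed nonatomic measure of full support, when $M$ is connected, $m\geq2$ and $\partial M$ is null. That is a different Baire space from ours. We prove the simple forms of both ingredients that we need.

\section{Diagrams and cascades}

A \emph{cell} is an open subset of $M$ homeomorphic to $\R^m$. A \emph{box} is a subset of a cell which, in some coordinates on that cell, is a product of $m$ nondegenerate compact intervals. The \emph{mesh} of a finite family of sets is their largest diameter. We write $\Z_p=\Z/p\Z$.

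If a relation $\to$ is given on a family of sets, a \emph{path of length $n\ge0$} is a sequence $B_0\to B_1\to\dots\to B_n$. It is \emph{closed} if $n\ge1$ and $B_n=B_0$.

\begin{definition}[Diagrams]
A \emph{diagram of period $p$} is a nonempty finite family $\A$ of pairwise disjoint cells or boxes, with a relation $\to$ and a \emph{phase} $\theta\colon\A\to\Z_p$, such that:
\begin{enumerate}
\item[(D1)] $B\to C$ implies $\theta(C)=\theta(B)+1$;
\item[(D2)] there is an $L\ge1$ such that, for all $B,C\in\A$ and all $n\ge L$ with $n\equiv\theta(C)-\theta(B)\pmod p$, some path of length $n$ leads from $B$ to $C$.
\end{enumerate}
\end{definition}

By (D2), every path can be extended to a closed path, and to paths of any greater length.

\begin{definition}[Realization]
A map $f$ \emph{realizes} a diagram of boxes $\A$ if for each closed path $B_0\to\dots\to B_n$ there is a point $x$ with
$$f^n(x)=x,\qquad f^i(x)\in\interior B_i\quad(0\le i\le n).$$
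We denote by $\U(\A)$ the interior in $\X$ of the set of maps that realize $\A$.
\end{definition}

Since every arrow lies on a closed path, a map $f$ that realizes $\A$ satisfies
\begin{equation}\label{meets}
B\to C\quad\Longrightarrow\quad f(B)\cap C\ne\emptyset .
\end{equation}

\begin{definition}[Refinement]
Let $\A$ and $\A'$ be diagrams of the same period. A \emph{lift} of a path $B_0\to\dots\to B_n$ of $\A$ is a path $B'_0\to\dots\to B'_n$ of $\A'$ with $B'_i\subset B_i$ and $\theta(B'_i)=\theta(B_i)$ for all $i$. We say that $\A'$ \emph{refines} $\A$ if each member of $\A'$ has been given a \emph{colour}, $0$ or $1$, in such a way that every path of $\A$ has a lift with any prescribed sequence of colours.
\end{definition}

\begin{definition}[Cascades]\label{cascade}
A \emph{cascade of period $p$} for $f$ is a sequence $\{\A_n\}_{n\ge0}$ of diagrams of boxes of period $p$, all realized by $f$, such that $\A_0$ has a closed path of length $p$, each $\A_{n+1}$ refines $\A_n$, and $\mesh\A_n\to0$.
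\end{definition}

All our diagrams of boxes will come from the following operation.

\begin{definition}[Doubling]
A \emph{doubling} of a diagram of cells $\Q$ is a family of pairwise disjoint boxes $B(Q,R,c)\subset Q$, one for each arrow $Q\to R$ and each $c\in\{0,1\}$. The box $B(Q,R,c)$ has phase $\theta(Q)$ and colour $c$, and the arrows are all those of the form
$$B(Q,R,c)\to B(R,S,c').$$
\end{definition}

\begin{lemma}\label{doubling}
A doubling of $\Q$ is a diagram that refines $\Q$. Each closed path of $\Q$ lifts to a closed path.
\end{lemma}

\begin{proof}
Condition (D1) is inherited from $\Q$. So is (D2), because a path of length $n-1$ from $R$ to $Q'$ gives a path of length $n$ from $B(Q,R,c)$ to $B(Q',R',c')$. To lift $Q_0\to\dots\to Q_n$ with colours $c_0,\dots,c_n$, choose one more arrow $Q_n\to Q_{n+1}$ and take the boxes $B(Q_i,Q_{i+1},c_i)$. If the path is closed, choose $Q_{n+1}=Q_1$ and $c_n=c_0$.
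\end{proof}

\section{The invariant measures of a cascade}

By a \emph{system} $(\Omega,P,T)$ we mean an invertible ergodic measure-preserving transformation of a nonatomic standard Borel probability space. We discard invariant null sets without comment. A \emph{coding} of the system in a diagram $\A$ is a measurable map $\alpha\colon\Omega\to\A$ such that $\alpha(\omega)\to\alpha(T\omega)$ for all $\omega$. This section is devoted to the following lemma.

\begin{lemma}\label{embedding}
Let $\{\A_n\}$ be a cascade for $f\in C^0(M)$, and let $\alpha_k$ be a coding of a system $(\Omega,P,T)$ in $\A_k$, for some $k\ge0$. Then there are codings $\alpha_n$ in $\A_n$, for $n>k$, and a measurable map $\phi\colon\Omega\to M$ which is an isomorphism from $(\Omega,P,T)$ to $(M,\phi_*P,f)$, such that
\begin{equation}\label{close}
P\{\omega:\phi(\omega)\notin\alpha_n(\omega)\}\le2^{-n}\qquad\text{for all }n\ge k.
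\end{equation}
\end{lemma}

We first pass from one generation to the next, using the colours to record a given subset of $\Omega$.

\begin{lemma}\label{step}
Suppose that $\A'$ refines $\A$. Let $\alpha$ be a coding in $\A$, let $S\subset\Omega$ be measurable, and let $0<\e<1$. Then there are a coding $\alpha'$ in $\A'$ and a set $Z$ with $P(Z)<\e$ such that, for all $\omega\notin Z$,
$$\alpha'(\omega)\subset\alpha(\omega)\qquad\text{and}\qquad\alpha'(\omega)\text{ has colour }1_S(\omega).$$
\end{lemma}

\begin{proof}
Let $L$ be given by (D2) for $\A'$. Choose $E\subset\Omega$ with $0<P(E)<\e/L$ and put
$$Z:=E\cup TE\cup\dots\cup T^{L-1}E.$$
Then $0<P(Z)<\e$. By ergodicity, almost every two-sided orbit is cut into finite runs, lying alternately inside and outside $Z$. Each run inside $Z$ has at least $L$ points.

Along a run outside $Z$, the map $\alpha$ reads a path of $\A$ and $1_S$ reads a sequence of colours. Define $\alpha'$ on this run to be a lift of that path with those colours.

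Now let $T\omega,\dots,T^{n-1}\omega$ be a run inside $Z$, so that $n>L$. The values $\alpha'(\omega)$ and $\alpha'(T^n\omega)$ are already defined. They have the same phases as $\alpha(\omega)$ and $\alpha(T^n\omega)$, and these differ by $n$. By (D2), a path of length $n$ leads from $\alpha'(\omega)$ to $\alpha'(T^n\omega)$. Use it to define $\alpha'$ on the run.

Fix in advance one lift for each coloured path, and one connecting path for each length and pair of endpoints. These are countably many choices, so $\alpha'$ is measurable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{embedding}]
Take a countable family of Borel sets that separates the points of $\Omega$, and list it as $S_1,S_2,\dots$ with each set repeated infinitely often. For $n>k$, obtain $\alpha_n$ from $\alpha_{n-1}$ by Lemma \ref{step} with $S=S_n$ and $\e=2^{-n}$. Call the exceptional set $Z_n$.

By the Borel--Cantelli lemma, almost every $\omega$ lies in only finitely many $Z_n$. The boxes $\alpha_n(\omega)$ are then eventually nested, and their diameters tend to $0$, so they shrink to a point $\phi(\omega)$. The map $\phi$ is measurable, being a pointwise limit of simple maps. If $\omega\notin\bigcup_{j>n}Z_j$, then $\phi(\omega)\in\alpha_n(\omega)$. This proves \eqref{close}.

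By \eqref{meets}, the set $f(\alpha_n(\omega))$ meets $\alpha_n(T\omega)$. Letting $n\to\infty$ and using the continuity of $f$, we get $f(\phi(\omega))=\phi(T\omega)$.

Finally, let $\omega\ne\omega'$. For all large $n$, the boxes $\alpha_n(\omega)$ and $\alpha_n(\omega')$ contain $\phi(\omega)$ and $\phi(\omega')$, and have colours $1_{S_n}(\omega)$ and $1_{S_n}(\omega')$, respectively. For infinitely many $n$ these colours differ, so the two boxes are disjoint. Hence $\phi$ is injective. An injective Borel map between standard Borel spaces has Borel image and Borel inverse (the Lusin--Souslin theorem, \cite[\S15.A]{Ke}), so $\phi$ is an isomorphism.
\end{proof}

\begin{remark}\label{start}
Suppose that the cascade has period $p$ and that the system has the cycle of length $p$ as a factor, that is, there is a measurable $\tau\colon\Omega\to\Z_p$ with $\tau\circ T=\tau+1$. If $B_0\to\dots\to B_p=B_0$ is a closed path of $\A_0$, then $\alpha_0(\omega):=B_{\tau(\omega)}$ is a coding. So Lemma \ref{embedding} applies with $k=0$.
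\end{remark}

\section{Cascades of generic maps}

In this section we prove the next lemma and deduce Theorems \ref{T1} and \ref{T3}.

\begin{lemma}\label{generic}
A generic $f\in\X$ has a cascade.
\end{lemma}

We use two standard facts.
\begin{itemize}
\item \emph{The Poincar\'e--Miranda theorem} \cite{Ku}, a form of Brouwer's theorem. Let $F\colon\prod_{i=1}^N[a_i,b_i]\to\R^N$ be continuous, with $F_i<0$ on the face $\{x_i=a_i\}$ and $F_i>0$ on the face $\{x_i=b_i\}$ for every $i$. Then $F$ has a zero, necessarily in the interior.
\item \emph{Homogeneity.} If $m\ge2$, every bijection between two finite subsets of $\R^m$ extends to a homeomorphism of $\R^m$ with compact support.
\end{itemize}

The following lemma is the only place where the proofs for maps and for homeomorphisms need different constructions.

\begin{lemma}\label{perturbation}
Let $f\in\X$, and let $\Q$ be a diagram of cells such that $f(Q)\cap R\ne\emptyset$ whenever $Q\to R$. Then there are a doubling $\A$ of $\Q$ and a map $g\in\U(\A)$ with $\|g-f\|\le\mesh\Q$.
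\end{lemma}

\begin{proof}
\emph{Step 1. The boxes.} For a triple $e=(Q,R,c)$ with $Q\to R$ and $c\in\{0,1\}$, write $Q_e=Q$ and $R_e=R$. The sets $Q_e\cap f^{-1}(R_e)$ are open and nonempty, so we can choose distinct points $x_e$ in them. Identify each cell of $\Q$ with $\R\times\R^{m-1}$, with coordinates $(t,y)$, so that the points $x_e$ in that cell lie on the segment $(-1,1)\times\{0\}$. This is possible by rescaling if $m=1$, and by homogeneity if $m\ge2$. If $m=1$, ignore $y$ below.

Around each $x_e$ take a box
$$B_e=[a_e,b_e]\times[-\eta,\eta]^{m-1}\subset Q_e,\qquad -1<a_e<b_e<1,$$
so small that the boxes are pairwise disjoint and $f(B_e)\subset R_e$. They form a doubling $\A$ of $\Q$. Consider the following conditions on $g\in\X$, required for every $e$:
\begin{enumerate}
\item[(a)] $g(B_e)$ lies in the slab $\R\times(-\eta,\eta)^{m-1}$ of the cell $R_e$;
\item[(b)] $t\circ g<-1$ on the face $\{t=a_e\}$ of $B_e$, and $t\circ g>1$ on the face $\{t=b_e\}$.
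\end{enumerate}

\emph{Step 2. Conditions \textup{(a)} and \textup{(b)} imply $g\in\U(\A)$.} The conditions are open, so it suffices to show that $g$ realizes $\A$. Let $B_{e_0}\to\dots\to B_{e_n}$ be a closed path, so that $R_{e_i}=Q_{e_{i+1}}$, with indices taken modulo $n$. On the rectangle $B_{e_0}\times\dots\times B_{e_{n-1}}\subset\R^{mn}$ define a map whose $i$-th block of coordinates is
$$\Big(\,t(g(z_i))-t(z_{i+1}),\ \ y(z_i)-y(g(z_{i-1}))\,\Big)\in\R\times\R^{m-1}.$$
The first entry has the signs required by the Poincar\'e--Miranda theorem because of (b), and the other entries because of (a). At a zero, each $z_i$ is interior to $B_{e_i}$ and $g(z_i)=z_{i+1}$. Thus $z_0$ is the required periodic point.

\emph{Step 3. The map $g$ when $\X=C^0(M)$.} Choose continuous functions $\beta_e\colon M\to[0,1]$, equal to $1$ on $B_e$, with pairwise disjoint compact supports in $Q_e\cap f^{-1}(R_e)$. Let $\ell_e$ be the affine function with $\ell_e(a_e)=-2$ and $\ell_e(b_e)=2$. On the support of $\beta_e$ put
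$$g:=(1-\beta_e)\,f+\beta_e\,(\ell_e(t),0),$$
where the convex combination is taken in the coordinates of $R_e$. Elsewhere put $g:=f$. Then $g$ is continuous and satisfies (a) and (b).

\emph{Step 4. The map $g$ when $\X=\Hom(M)$.} We take $g:=h_2\circ h_1\circ f$, where the homeomorphisms $h_1,h_2$ preserve each cell of $\Q$, have compact support in it, and are the identity outside the cells.

The images under $f$ of the points $(a_e,0),(b_e,0)\in Q_e$ are all distinct. By homogeneity, choose $h_1$ to send each $f(a_e,0)$ into $\{t<-1\}$ and each $f(b_e,0)$ into $\{t>1\}$. Then decrease $\eta$ until $h_1\circ f$ satisfies (b).

In each cell, take a ball centred at the origin containing all the sets $h_1(f(B_e))$ that lie in that cell. Take a smooth function $\beta$ with compact support, equal to $1$ on this ball, and let $h_2$ be the time-$s$ map of the vector field $(0,-\beta y)$. It preserves $t$, and on the ball it multiplies $y$ by $\exp(-s)$. For large $s$, the map $g$ satisfies both (a) and (b).

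In Steps 3 and 4 alike, the points $f(x)$ and $g(x)$ either coincide or lie in the same cell. Hence $\|g-f\|\le\mesh\Q$.
\end{proof}

The next two lemmas supply the first generation of a cascade and the passage to the following one.

\begin{lemma}\label{first}
Let $\A$ range over the diagrams of boxes that have a closed path of length equal to their period. Then the union of the sets $\U(\A)$ is dense in $\X$.
\end{lemma}

\begin{proof}
Let $f\in\X$ and $\e>0$. We may assume that $f$ maps $M\setminus\partial M$ into itself. This is automatic for a homeomorphism. A continuous map can be composed with an arbitrarily small inward push along a collar of $\partial M$ (which exists by \cite{B}).

Take an orbit in $M\setminus\partial M$ and an accumulation point $x$ of it. Let $V$ be an open neighbourhood of $x$, of diameter less than $\e$, such that $V\setminus\partial M$ is a cell. Let $z_0,z_1,\dots,z_p$ be the part of the orbit from one visit to $V$ to the next. The points $z_1,\dots,z_{p-1}$ lie outside $V$. They are distinct, since otherwise the orbit would never return to $V$.

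Let $Q_0$ be an open ball, in coordinates on $V\setminus\partial M$, that contains $z_0$ and $z_p$. Its closure is a compact subset of $V$. So we can choose cells $Q_j\ni z_j$, for $0<j<p$, of diameter less than $\e$ and such that $Q_0,\dots,Q_{p-1}$ are pairwise disjoint. The cycle $Q_0\to\dots\to Q_{p-1}\to Q_0$, with $\theta(Q_j)=j$, is a diagram of period $p$. Apply Lemmas \ref{perturbation} and \ref{doubling} to it.
\end{proof}

\begin{lemma}\label{next}
Suppose that $f\in\X$ realizes $\A$, and let $\e>0$. Then there are a diagram of boxes $\A'$ refining $\A$, with $\mesh\A'<\e$, and a map $g\in\U(\A')$ with $\|g-f\|<\e$.
\end{lemma}

\begin{proof}
Let $p$ be the period of $\A$. For each $k\ge1$, use (D2) to join all paths of length $k$ into one closed path $\gamma_k$. By (D2) again, its length can be any sufficiently large multiple of $p$. We take it to be $pq_k$, where $q_1<q_2<\cdots$ are primes. Since $f$ realizes $\A$, a periodic orbit $O_k$ follows $\gamma_k$.

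The union of the orbits $O_k$ is countable and lies in the interiors of the boxes. Cut each box by finitely many coordinate hyperplanes that miss this union, so that the resulting open rectangles have diameter less than $\e$. These rectangles are cells. Give each one the phase of its box.

Each orbit $O_k$ defines a directed graph. Its vertices are the cells visited by $O_k$, and $Q\to R$ if $f$ sends a point of $O_k\cap Q$ into $R$. Only finitely many graphs are possible, so \emph{the same graph $\Q$ occurs for infinitely many $k$.}

We check that $\Q$ is a diagram of period $p$. Condition (D1) holds because the orbits follow paths of $\A$. Two of the orbits that define $\Q$ give closed paths of lengths $pq$ and $pq'$, with $q\ne q'$ prime, each passing through all the vertices. So any two vertices are joined by a path, whose length has the correct residue modulo $p$ by (D1). Every large multiple of $p$ has the form $apq+bpq'$ with integers $a,b\ge0$, and appending closed paths gives (D2).

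Every path of $\A$ occurs in $\gamma_k$ for all large $k$, and hence has a lift to $\Q$. By Lemma \ref{doubling}, any doubling of $\Q$ therefore refines $\A$. Lemma \ref{perturbation} now provides $\A'$ and $g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{generic}]
Since $\X$ is separable and metrizable, any union of open subsets of $\X$ is the union of countably many of them. So Lemma \ref{first} gives a countable set $\F_0$ of diagrams, each with a closed path of length equal to its period, such that
$$\X\setminus\bigcup_{\A\in\F_0}\U(\A)$$
is nowhere dense. Suppose that a countable set $\F_n$ has been defined. For each $\A\in\F_n$, Lemma \ref{next} gives in the same way a countable set $\F_{n+1}(\A)$ of refinements of $\A$, of mesh less than $2^{-n}$, such that
$$\U(\A)\setminus\bigcup_{\A'\in\F_{n+1}(\A)}\U(\A')$$
is nowhere dense. Let $\F_{n+1}$ be the union of the sets $\F_{n+1}(\A)$.

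If $f$ lies in none of these countably many nowhere dense sets, we can choose successively $\A_0\in\F_0$ and $\A_{n+1}\in\F_{n+1}(\A_n)$ with $f\in\U(\A_n)$ for all $n$. This is a cascade for $f$. Baire's theorem completes the proof.
\end{proof}

Let $(\Sigma,\lambda,\sigma)$ be the shift on $[0,1]^{\Z}$ with the product of Lebesgue measures. It is mixing, so its product with any ergodic transformation is ergodic. It has infinite entropy, since for every $N$ it factors onto the uniform Bernoulli shift on $N$ symbols.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
By Lemma \ref{generic}, a generic $f\in\X$ has a cascade, say of period $p$. Let $\Omega=\Sigma\times\Z_p$ and $T(\xi,j)=(\sigma\xi,j+1)$, with the product measure $P$. This system is ergodic and has infinite entropy. By Remark \ref{start} and Lemma \ref{embedding}, some map $\phi$ is an isomorphism from it to $(M,\mu,f)$, where $\mu=\phi_*P$. Hence $\mu$ is ergodic and $h_\mu(f)=+\infty$.

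Put $\nu:=\phi_*(\lambda\times\delta_0)$. Then $(f^j)_*\nu=\phi_*(\lambda\times\delta_j)$, which gives \eqref{average}. Moreover $(M,\nu,f^p)$ is isomorphic to $(\Sigma,\lambda,\sigma^p)$, so it is mixing.
\end{proof}

\begin{remark}\label{period}
If every map in an open set $\mathcal W\subset\X$ has a fixed point, then for generic $f\in\mathcal W$ we can take $p=1$, so that $\mu$ itself is mixing. Indeed, in the proof of Lemma \ref{first}, take for $x$ a fixed point, and take $z_0\notin\partial M$ so close to $x$ that $z_0$ and $z_1=f(z_0)$ both lie in $V$. Then run the proof of Lemma \ref{generic} in $\mathcal W$.

In general one cannot take $p=1$, even when $M$ is connected. On $\R/\Z$ consider the arcs $I=[\frac18,\frac38]$, $J=[-\frac18,\frac18]$, $I'=I+\frac12$ and $J'=J+\frac12$. Every map $f$ close to $x\mapsto x+\frac12+\frac1{20}\sin4\pi x$ satisfies
$$f(I)\subset I',\qquad f(I')\subset I,\qquad f(J)\cap J=f(J')\cap J'=\emptyset.$$
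An ergodic measure is carried either by $I\cup I'$ or by its complement. So almost every orbit alternates between $I$ and $I'$, or between $J$ and $J'$, and the measure is not mixing. Multiplying by the identity of a circle gives the same example for homeomorphisms of the torus.
\end{remark}

\section{Sequences of measures with a zero-entropy limit}

The remaining two theorems use the same cascade, together with the estimate \eqref{close}. In \cite{CT} the limit measure is carried by a periodic orbit. Here it is a copy of an irrational rotation times a finite cycle.

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T4}]
By Lemma \ref{generic}, we may assume that $f$ has a cascade $\{\A_n\}$, say of period $p$. Let $\Omega=(\R/\Z)\times\Z_p$ with Haar measure $P$, and let $T(s,j)=(s+\sqrt2,j+1)$. This system is ergodic and has zero entropy. Remark \ref{start} and Lemma \ref{embedding} give codings $\alpha_n$ and a map $\phi$ satisfying \eqref{close}. The measure $\mu:=\phi_*P$ is $f$-invariant and $h_\mu(f)=0$.

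The product system $(\Omega\times\Sigma,P\times\lambda,T\times\sigma)$ is ergodic and has infinite entropy. For each $n$, the map $(\omega,\xi)\mapsto\alpha_n(\omega)$ is a coding of it in $\A_n$. Apply Lemma \ref{embedding} to this coding, with $k=n$, and call the resulting isomorphism $\phi_n$. The measure $\mu_n:=(\phi_n)_*(P\times\lambda)$ is ergodic and $h_{\mu_n}(f)=+\infty$.

By \eqref{close}, outside a set of measure at most $2\cdot2^{-n}$, both $\phi_n(\omega,\xi)$ and $\phi(\omega)$ lie in the box $\alpha_n(\omega)$. Since $\mesh\A_n\to0$, the maps $\phi_n$ converge in probability to $(\omega,\xi)\mapsto\phi(\omega)$. Therefore $\mu_n\to\mu$ in the weak$^*$ topology.
\end{proof}

\section{Open questions}

Catsigeras and Troubetzkoy ask whether their theorems hold in spaces of H\"older maps. The argument above does not answer this. Lemma \ref{perturbation} places many crossings in each cell and gives no control of the modulus of continuity.

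By Remark \ref{period}, a generic map in an open set has a mixing measure of infinite entropy if all maps in that set have fixed points, while some open sets contain no map with a mixing measure. Which open sets of maps without fixed points generically admit a mixing measure of infinite entropy?

\end{document}
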